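\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=(\arabic*),noitemsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openquestion}[theorem]{Open Question}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Oish}{\widetilde{\cO}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Solve}{\textsc{Solve}}
\newcommand{\Pot}{\textsc{Potential}}
\newcommand{\Flat}{\textsc{Flat}}
\def\dd{\mathinner{.\,.}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\columnwidth}
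\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\par\medskip}

\title{String Matching in Dense Graphs with Walks of Any Length:\\ A Classification by Ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The SMLG problem asks whether a pattern of length $m$ occurs along a walk of a directed graph $G=(V,E)$ whose $n$ nodes carry string labels of total length $N$. The standard algorithm takes $\cO(m|E|+N)$ time, which is cubic when $G$ is dense and $m=n$. Angrick et al.~[arXiv, 2026] reached matrix multiplication time on block graphs, and hence on general graphs when the sought walk is very short.

We remove the restriction on the walk length. Our parameter is the \emph{ambiguity} $K$: the largest number of walks that join the same two nodes of a strongly connected component and spell the same part of the pattern. It ranges from $1$ to $n^m$, and our running times depend only on $\log K$. For $m=n$, and apart from an additive $\cO(N)$, we prove the following.
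\begin{enumerate}
\item SMLG can be solved in $\Oish(n^\omega\log^2(2K))$ time. This is $n^{\omega+o(1)}$ for all $K\le 2^{n^{o(1)}}$.
\item SMLG can be solved in truly subcubic time whenever $K\le 2^{n^{1-\eps}}$ for a fixed $\eps>0$.
\item Acceptance for polynomially ambiguous NFAs can be decided in $\Oish(n^\omega)$ time, whatever the degree of the polynomial. For these automata, Chistikov et al.~[FSTTCS 2026] recently considered cubic time a possible barrier.
\item The exponent $\omega$ cannot be lowered without speeding up triangle detection, even on four blocks with unique labels. This answers the open question of Angrick et al.
\end{enumerate}
The algorithms are deterministic and need not know $K$. They also count occurrences modulo a small integer, and the first one evaluates weighted graphs over every semiring.
\end{abstract}

\section{Introduction}

A pattern can be located in a text in linear time~\cite{KMP77}. In pangenomics and in graph databases, the text is replaced by a graph whose walks spell strings, and the standard algorithm then pays for every edge at every character of the pattern. The same cost appears when a nondeterministic finite automaton (NFA) is run on a word. For a dense graph, the table computed by this algorithm can be \emph{checked} with one matrix product. We study when it can also be \emph{computed} in about the time of one matrix product.

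\subsection{Matching in Labeled Graphs and What Is Known}

Let $G=(V,E,\lambda)$ be a directed graph, possibly with loops, in which every node $v$ has a nonempty string $\lambda(v)$ as its label. We write $n=|V|$ and $N=\sum_v|\lambda(v)|$. A walk $v_1,\dots,v_h$ \emph{spells} the string $\lambda(v_1)\cdots\lambda(v_h)$. An \emph{occurrence} of a pattern $P$ is such a walk together with a position of its string at which $P$ appears, beginning inside $\lambda(v_1)$ and ending inside $\lambda(v_h)$.

\defproblem{String Matching in Labeled Graphs (SMLG)}
{A graph $G=(V,E,\lambda)$ and a pattern $P[1\dd m]$.}
{Whether $P$ has an occurrence in $G$.}

We also treat a weighted version. Every edge has a weight in a semiring $R$, an occurrence weighs the product of its edge weights, and we ask for the \emph{total weight} of all occurrences. SMLG is the Boolean case. Counting occurrences and finding a cheapest occurrence are other cases.

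\begin{theorem}[Amir, Lewenstein, and Lewenstein~\cite{ALL00}]
SMLG has an $\cO(m|E|+N)$-time algorithm.
\end{theorem}

Equi et al.~\cite{EMTG23} reduced Orthogonal Vectors to SMLG on graphs of bounded degree. Their reduction gives no evidence that more than $n$ operations per character are needed.\footnote{Such lower bounds are usually stated under SETH. Subexponential algorithms for $k$-SAT have since been reported (see the introduction of~\cite{AASW26}). Nothing in this paper relies on SETH.}

For dense graphs, Angrick, Bals, Gawrychowski, Pissis, and Yonemoto~\cite{ABGPY26} used fast matrix multiplication, whose exponent we denote by $\omega$. In a \emph{block graph}, the nodes are split into blocks $V_1,\dots,V_b$, and every edge leads from a block to the next one.

\begin{theorem}[\cite{ABGPY26}]\label{thm:source}
On block graphs, SMLG has an $\cO(\max(n,m)^\omega+N)$-time algorithm. Triangle detection reduces to the case of four blocks.
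\end{theorem}

A general graph can be unrolled into a block graph with one copy of $V$ per node of the walk. This retains the bound for walks of subpolynomial length, but it is of no help when the walk is about as long as $n$. For that case, Bringmann, Gr{\o}nlund, K\"unnemann, and Larsen~\cite{BGKL24} observed that the online matrix--vector algorithm of Larsen and Williams~\cite{LW17} saves a factor $2^{\Omega(\sqrt{\log n})}$. Their NFA Acceptance hypothesis asserts that no polynomial factor can be saved.

\subsection{Motivation and Parameterization}

Automata theory measures nondeterminism by \emph{ambiguity}, the number of runs on one word~\cite{WS91}. Chistikov, Pi\'orkowski, Rino, and van der Merwe~\cite{CPRM26} showed that an NFA with at most $k$ accepting runs on every word can be simulated in $\cO(kn)$ time per character. C\'aceres~\cite{Cac22} gave algorithms for acyclic graphs whose cost is likewise polynomial in a number of paths. Such bounds stop being useful once that number reaches $n$.

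The next class is that of \emph{polynomially ambiguous} automata, in which the number of runs is bounded by a polynomial in the length of the word. It contains the dense instances produced by the known reductions from triangle and clique detection~\cite{CPRM26,PS20}. Chistikov et al.\ reduced acceptance for this class to computing the parity of the number of runs. They offered this, with a caveat about the restriction on ambiguity, as evidence that the parity problem needs cubic time. This raises the following question.

\begin{center}
\emph{How much ambiguity can be handled in matrix multiplication time\\ when walks may be arbitrarily long?}
\end{center}

We measure ambiguity only inside strongly connected components, and only where the pattern can lead. Call a pair $(u,i)$ with $2\le i\le m$ \emph{reachable} if some walk ending in an in-neighbor of $u$ spells a string with suffix $P[1\dd i-1]$.

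\begin{definition}\label{def:K}
The \emph{ambiguity} $K$ of $(G,P)$ is the least positive integer with the following property. For every reachable $(u,i)$, every $v$ in the strongly connected component of $u$, and every $j\ge i$, at most $K$ walks from $u$ to $v$ spell $P[i\dd j]$. We put $B=\log_2(2nmK)$.
\end{definition}

We have $K=1$ for every polynomially ambiguous graph, and in particular for acyclic graphs and block graphs. In an arbitrary graph, $K$ is bounded by the largest number of occurrences of a prefix of $P$. We always have $K\le n^m$. Lemma~\ref{lem:examples} proves these statements.

\subsection{Contributions and Techniques}

Let $\MM(n,m)$ be the cost of multiplying an $n\times n$ matrix by an $n\times m$ matrix of small integers, and let $\MM_R(n,m)$ be the cost over $R$. Section~\ref{sec:prelim} gives the precise conventions. Our main result bounds the overhead over one such product by the square of the \emph{logarithm} of the ambiguity.

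\begin{theorem}\label{thm:main}
SMLG can be solved deterministically in $\Oish(B^2\,\MM(n,m))+\cO(N)$ time, without knowledge of $K$. Over any semiring $R$, the total weight can be computed in $\Oish(B\,\MM_R(n,m))$ additional time.
\end{theorem}

Known bounds on square and rectangular products turn this into explicit running times.

\begin{corollary}\label{cor:times}
Let $B$ be polylogarithmic in $nm$, as it is for every polynomially ambiguous graph, and fix $\eps>0$. Apart from an additive $\cO(N)$, SMLG can be solved in time
\begin{enumerate}
\item $\Oish(\max(n,m)^\omega)$ for all $m$;
\item $\Oish(n^{2+\eps})$ for $m\le n^{0.32}$;
\item $\Oish(m\,n^{1+\eps})$ for $m\ge n^{c}$, where $c$ depends only on $\eps$.
\end{enumerate}
\end{corollary}

The first bound is that of Theorem~\ref{thm:source}, now for graphs with cycles and walks of any length. The second is almost linear in the size of a dense graph. The third essentially replaces $|E|$ by $|V|$ in the classical bound.

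Theorem~\ref{thm:main} beats cubic time up to roughly $B=n^{(3-\omega)/2}$. Our second algorithm saves a polynomial factor on almost the whole range of the parameter.

\begin{theorem}\label{thm:subexp}
Let $\rho=\min(n,\lceil m/B\rceil)$. SMLG can be solved deterministically in
\[
\Oish\bigl(mn^2/\rho^{(3-\omega)/3}\bigr)+\cO(N)
\]
time, without knowledge of $K$. The same holds for the total weight over $\mathbb Z/q\mathbb Z$ when $q\le (nm)^{\cO(1)}$.
\end{theorem}

For $m=n$ and $K\le 2^{n^{1-\eps}}$, the time is $\Oish(n^{3-0.2\eps})+\cO(N)$. Hence instances that need cubic time, for decision or for parity, must have ambiguity $2^{n^{1-o(1)}}$, close to the maximum $n^n$. Both theorems carry over to automata.

\begin{corollary}\label{cor:nfa}
Consider an NFA with $n$ states, a fixed alphabet, and no empty transitions, and a word of length $n$. Acceptance and the parity of the number of accepting runs can be computed deterministically
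\begin{enumerate}
\item in $\Oish(n^\omega)$ time if the NFA is polynomially ambiguous;
\item in $\Oish(n^{3-0.2\eps})$ time if it has at most $2^{n^{1-\eps}}$ runs from initial states on each prefix of the word, where $0<\eps<1$.
\end{enumerate}
\end{corollary}

The first bound matches the reduction from triangle detection of Potechin and Shallit~\cite{PS20}. For graphs, tightness follows from Theorem~\ref{thm:source}. That reduction repeats labels within a block, however. Angrick et al.\ needed six blocks to make the labels of each block distinct, and asked whether four or five suffice. They do.

\begin{theorem}\label{thm:lb}
Fix $b\ge4$. Triangle detection in a $k$-node graph reduces in $\cO(k^2)$ time to SMLG on a graph with $b$ blocks and binary labels that are distinct within each block. The instance has $n,m=\cO(k)$, $N=\cO(k^2)$, and $K=1$, and every occurrence visits all blocks.
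\end{theorem}

\subparagraph{Techniques.}
The entries of the dynamic programming table form an acyclic graph with $nm$ vertices and up to $n^2m$ arcs. One matrix product advances along all these arcs at once. The difficulty is that a path may have $m-1$ arcs, so that about $m$ successive products appear necessary.

Give each vertex a level equal to the rounded logarithm of the number of paths that start in it. Levels never increase along an arc, and at most one arc leaving a vertex stays on its level. We follow these few arcs explicitly and handle all others with one product per level. Counting the paths is itself an instance of the problem, so this plan is circular. We break the circle by cutting the pattern into windows and repeatedly doubling their length: the levels for two adjacent windows suffice to count the paths in their union. For Theorem~\ref{thm:subexp}, we replace exact counts by approximate ones and let sparsely populated levels share the columns of a product.

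Several ingredients are known. Splitting arcs by the number of paths below them is the heavy--light idea of Sleator and Tarjan~\cite{ST83}. It was applied to acyclic graphs by Bille et al.~\cite{BLRSSW15}, and with rounded logarithms of path counts by Ganardi, Je\.z, and Lohrey~\cite{GJL21}. In those works the graph is explicit and the counts are easy to obtain. Building a structure for one distance scale from the previous scale is familiar from hopsets~\cite{Coh00}. Cutting sorted columns into buckets goes back to Matou\v{s}ek~\cite{Mat91}. Advancing all pattern positions with one product is the step behind Theorem~\ref{thm:source}.

\subparagraph{Limits of the Results.}
We do not reach matrix multiplication time for all graphs. When $B=m^{1-o(1)}$, neither algorithm saves a polynomial factor. We also obtain no improvement for graphs with $\cO(n)$ edges.

\subparagraph{Computational Model.}
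We work on a word RAM whose word length is logarithmic in the input size. Arithmetic on longer integers is charged according to their length.

\subparagraph{Paper Organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:recap} writes the standard algorithm as a linear system. Sections~\ref{sec:main} and~\ref{sec:subexp} prove Theorems~\ref{thm:main} and~\ref{thm:subexp}. Section~\ref{sec:nfa} treats automata, and Section~\ref{sec:lb} proves the lower bound.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$ and identify $V$ with $[n]$. The notation $\Oish$ hides factors polylogarithmic in the input size. \emph{Component} always means strongly connected component of $G$. Semirings need not be commutative.

\subparagraph{Matrix Products.}
As is customary, a bound involving $\omega$ is meant to hold with $\omega$ replaced by any larger constant. We have $\omega<2.372$~\cite{VXXZ24}, and a recent preprint announces $\omega\le 9/4$~\cite{OAI26}.

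The function $\MM$ may be any function such that a $k\times k$ matrix and a $k\times m$ matrix of $\beta$-bit integers can be multiplied in $\Oish(\beta\,\MM(k,m))$ time, $\MM(k,m)\ge k\max(k,m)$, and $\MM(k,m)/k$ is nondecreasing in $k$. The last condition gives
\begin{equation}\label{eq:super}
\sum_j \MM(k_j,m)\le \MM(n,m)\qquad\text{whenever }\sum_j k_j\le n .
\end{equation}
Similarly, $\MM_R(k,m)$ bounds the time of such a product over $R$ and of $k\max(k,m)$ operations in $R$, and $\MM_R(k,m)/k$ is nondecreasing. Boolean products and products modulo $q$ are computed over the integers.

For every $\eps>0$ and a suitable $c=c(\eps)$, each of
\begin{equation}\label{eq:choices}
\frac{k^2m}{\min(k,m)^{3-\omega}},\qquad k^{2+\eps}+m\,k^{1.68+\eps},\qquad m\,k^{1+\eps}+k^{c}
\end{equation}
is a valid choice of $\MM(k,m)$. The first comes from cutting the matrices into squares. The second uses that a $k\times k$ by $k\times k^{0.32}$ product takes $\cO(k^{2+\eps})$ operations~\cite{VXXZ24}. The third uses that a $k\times k$ by $k\times k^{a}$ product takes $\cO(k^{a+1+\eps})$ operations when $a$ is large enough~\cite{LR83}. These three choices turn Theorem~\ref{thm:main} into Corollary~\ref{cor:times}.

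\subparagraph{Strings.}
We need one classical tool.

\begin{lemma}[\cite{KMP77}]\label{lem:kmp}
Given strings $S$ and $T$, we can list in $\cO(|S|+|T|)$ time all occurrences of $S$ in $T$ and the lengths of all prefixes of $S$ that are suffixes of $T$.
\end{lemma}

\subparagraph{Ambiguity.}
A graph is \emph{polynomially ambiguous} if there is a polynomial $p$ such that every string $S$ is spelled by at most $p(|S|)$ walks. The polynomial may depend on the graph.

\begin{lemma}\label{lem:examples}
The ambiguity has the following properties.
\begin{enumerate}
\item If $G$ is polynomially ambiguous, then $K=1$.
\item If every nonempty prefix of $P$ has at most $Q$ occurrences, where $Q\ge1$, then $K\le Q$.
\item If every label has length at least $m/h$, then $K\le n^h$. In particular, $K\le n^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that distinct walks $W_0,W_1$ from $u$ to $v$ spell the same string, where $u$ and $v$ lie in one component. This component contains an edge, so there is a walk with at least one edge from $v$ to $u$. Let $Y$ be its possibly empty sequence of inner nodes. The $2^t$ walks $W_{a_1}YW_{a_2}Y\cdots W_{a_t}$, for $a\in\{0,1\}^t$, spell one string, whose length is linear in $t$. They are distinct because labels are nonempty. This contradicts polynomial ambiguity.

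(2) Fix an occurrence of $P[1\dd i-1]$ witnessing that $(u,i)$ is reachable. Appending distinct walks from $u$ that spell $P[i\dd j]$ gives distinct occurrences of $P[1\dd j]$.

(3) The walks spelling a given fragment of $P$ have at most $h$ nodes, and none is a proper prefix of another.
\end{proof}

\section{Recap: The Standard Algorithm as a Linear System}\label{sec:recap}

We describe the dynamic program of~\cite{ALL00}, running from right to left. A \emph{state} is a pair $(v,i)\in V\times[m]$. It stands for placing the first character of $\lambda(v)$ at \emph{position} $i$ of the pattern. The state is \emph{matching} if
\[
i+|\lambda(v)|\le m\quad\text{and}\quad \lambda(v)=P[i\dd i+|\lambda(v)|-1],
\]
and it is \emph{final} if $P[i\dd m]$ is a prefix of $\lambda(v)$. Let $O^*$ be the set of matching states.

For $C\subseteq V$ and $O\subseteq O^*$, the \emph{state graph} $H[C,O]$ has the vertex set $C\times[m]$ and the arcs
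\[
(v,i)\longrightarrow (w,\,i+|\lambda(v)|)\qquad\text{for } v,w\in C,\ (v,w)\in E,\ (v,i)\in O .
\]
Such an arc inherits the weight $c(v,w)$ of its edge, and we put $c(v,w)=0$ for non-edges. We call the states in $O$ \emph{open}. Positions increase along arcs, so a state graph is acyclic. Moreover, all successors of $(v,i)$ have the same position $i+|\lambda(v)|$, which we call its \emph{target position}. State graphs are never built explicitly.

For a map $y\colon C\times[m]\to R$, the system
\begin{equation}\label{eq:system}
x(s)=y(s)+\sum_{s\to s'}c(s,s')\,x(s')\qquad (s\in C\times[m])
\end{equation}
has a unique solution. The value $x(s)$ is the sum, over all paths starting in $s$, of the weight of the path times the value of $y$ at its last state. Here and below, paths without arcs are included.

An \emph{entry} is a pair $(u,i)$ with $1\le i<m$ such that $P[1\dd i]$ is a suffix of $\lambda(u)$. The states $(w,i+1)$ with $(u,w)\in E$ are then called \emph{initial}. The reachable pairs of Definition~\ref{def:K} are exactly the states of $H[V,O^*]$ that can be reached from an initial state. For $x\colon V\times[m]\to R$, let
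\[
\val(x)=\sum_{\text{entries }(u,i)}\ \sum_{w\in V}c(u,w)\,x(w,i+1).
\]

\begin{lemma}\label{lem:dp}
The matching states, the final states, the entries, and the number of occurrences inside single labels can be found in $\cO(nm+N)$ time. If $x$ solves~\eqref{eq:system} on $H[V,O^*]$ with $y$ the indicator of the final states, then $\val(x)$ is the total weight of the remaining occurrences. Given any $x$, we can compute $\val(x)$ in $\cO(\MM_R(n,m))$ time.
\end{lemma}

\begin{proof}
For the first claim, apply Lemma~\ref{lem:kmp} to $P$ and each label, in both orders. An occurrence on a walk $v_1,\dots,v_h$ with $h\ge2$ is the same as an entry $(v_1,i)$, the edge $(v_1,v_2)$, and a path from $(v_2,i+1)$ to a final state. This gives the second claim. The inner sums in $\val(x)$ are read off the product of the weight matrix with $x$, viewed as an $n\times m$ matrix.
\end{proof}

The standard algorithm solves~\eqref{eq:system} one position at a time. We will use a different order.

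\section{Path Counts Yield Matrix Multiplication Time}\label{sec:main}

Two notions drive the algorithm. The first is an order in which the system is cheap to solve. The second is an approximate count of paths, from which such an order can be read off.

\begin{definition}
A \emph{$d$-leveling} of a state graph assigns to every state a level in $\{0,\dots,d-1\}$ so that levels never increase along an arc and every state has at most one successor on its own level. An arc between two states of the same level is \emph{flat}.
\end{definition}

\begin{definition}
A \emph{potential} of a state graph is a real function $F$ on its states such that
\begin{equation}\label{eq:pot}
1+\sum_{s\to s'}F(s')\ \le\ F(s)\ \le\ \Bigl(1+\frac1m\Bigr)\Bigl(1+\sum_{s\to s'}F(s')\Bigr)\qquad\text{for every } s .
\end{equation}
\end{definition}

Let $f(s)$ be the number of paths starting in $s$. Since $f(s)=1+\sum_{s\to s'}f(s')$, the function $f$ is a potential. The slack in~\eqref{eq:pot} will be needed only in Section~\ref{sec:subexp}. By induction on decreasing $i$, every potential satisfies
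\begin{equation}\label{eq:potbound}
F(v,i)\le (1+1/m)^{m-i+1}f(v,i)<3f(v,i).
\end{equation}

\subsection{How to Use a Leveling}

We access a state graph through three operations.
\begin{description}[noitemsep]
\item[\Flat:] given a $d$-leveling, find its flat arcs.
\item[\Solve:] given a $d$-leveling, its flat arcs, and $y$, solve~\eqref{eq:system}.
\item[\Pot:] given a $d$-leveling and its flat arcs, compute a potential.
\end{description}

\begin{lemma}\label{lem:few}
On a state graph $H[C,O]$ with $|C|=k$, the operation \Flat{} takes $\Oish(d\,\MM(k,m))$ time, \Solve{} takes $\cO(d\,\MM_R(k,m))$ time, and \Pot{} takes $\Oish(d^2\,\MM(k,m))$ time.
\end{lemma}

\begin{proof}
\Flat. For each level $\ell$, form the matrix indexed by $C\times[m]$ that holds the number $w$ at $(w,i)$ if this state has level $\ell$, and $0$ otherwise. Multiply the adjacency matrix of $G[C]$ by it. An open state $(v,i)$ of level $\ell$ has at most one successor of that level. Hence the product holds at $(v,i+|\lambda(v)|)$ the node of this successor, or $0$ if there is none.

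\Solve. Process the levels $\ell=0,\dots,d-1$ in turn. Let $X$ hold the values $x(s)$ of the states of level below $\ell$, and $0$ elsewhere. Let $Y$ be the product of the weight matrix of $G[C]$ with $X$. Now visit the states $s=(v,i)$ of level $\ell$ by decreasing position. If $s$ is not open, then $x(s)=y(s)$. Otherwise
\[
x(s)=y(s)+Y[v,\,i+|\lambda(v)|]+c(s,s')\,x(s'),
\]
where the last term is present only if $s$ has a flat arc $s\to s'$. In that case $x(s')$ is already known, since $s'$ has a larger position. Every successor of $s$ is accounted for exactly once. Each level costs one product and $\cO(km)$ further operations.

\Pot. Run \Solve{} over the integers with $y\equiv1$ and all edge weights equal to $1$. The result is $f$. A path splits into at most $d$ maximal pieces of constant level. Given the preceding pieces, a piece is determined by its first node and its number of states. Thus $f(s)\le(km+1)^d$, and all integers involved have $\Oish(d)$ bits.
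\end{proof}

\subsection{How to Find a Leveling}

A state graph may contain states with far too many paths, even if they are never reached from an initial state. We allow the algorithm to \emph{close} such states, that is, to remove them from $O$. We will check afterwards that this did no harm.

\begin{lemma}\label{lem:boot}
Given $C\subseteq V$ and $d\ge1$, we can compute a set $Z\subseteq C\times[m]$ and a $d$-leveling of $H[C,O^*\setminus Z]$, with its flat arcs, such that every state of $Z$ starts more than $2^d/3$ paths in $H[C,O^*]$. This takes $\lceil\log_2 m\rceil$ calls each to \Pot{} and \Flat{} with at most $2d$ levels, plus time near-linear in $|C|m$ and in the size of their outputs.
\end{lemma}

\begin{proof}
Cut $[m]$ into \emph{$t$-windows}, the sets of positions $i$ with a common value of $\lfloor (i-1)/2^t\rfloor$. A $(t+1)$-window consists of a left and a possibly empty right $t$-window. Let $O_t$ contain the matching states whose position and target position lie in the same $t$-window. Then $O_0=\emptyset$, and $O_t=O^*$ for $t=\lceil\log_2m\rceil$.

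For $t=0,1,\dots$ we construct a set $Z_t$ with the property required of $Z$, and a $d$-leveling of $H_t=H[C,O_t\setminus Z_t]$ with its flat arcs. For $t=0$, take $Z_0=\emptyset$ and put all states on level $0$.

For the step, consider $H'=H[C,O_{t+1}\setminus Z_t]$. Every arc of $H'$ either belongs to $H_t$, and then stays in one $t$-window, or leads from a left $t$-window to a right one. Add $d$ to the levels of all states in left $t$-windows. Arcs of the first kind keep their level difference, and arcs of the second kind lead strictly downward. We thus have a $2d$-leveling of $H'$ whose flat arcs are those already known. A call to \Pot{} gives a potential $F$ of $H'$.

Let $Z_{t+1}=Z_t\cup\{s: F(s)\ge 2^d\}$. By~\eqref{eq:potbound}, every added state starts more than $2^d/3$ paths in $H'$, which is a subgraph of $H[C,O^*]$. Give $s$ the level $\lfloor\log_2F(s)\rfloor$ if $F(s)<2^d$, and the level $0$ otherwise.

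We check that this is a $d$-leveling of $H_{t+1}$. An arc $s\to s'$ of $H_{t+1}$ is an arc of $H'$ with $s\notin Z_{t+1}$. Therefore $1\le F(s')<F(s)<2^d$, and the level does not increase. If a state $s$ of level $\ell$ had two successors of level $\ell$, then~\eqref{eq:pot} would give $F(s)>2^{\ell+1}$, a contradiction. A call to \Flat{} completes the step.
\end{proof}

The counts in $H'$ may be about the squares of those in $H_t$. Closing states is what keeps the number of levels from doubling at every step.

\subsection{How to Pass Between Components}

Paths through many components can be exponentially numerous even when $K=1$. We handle them by recursion on the graph, as in a block triangular linear system.

\begin{lemma}\label{lem:scc}
System~\eqref{eq:system} on $H[V,O]$ can be solved by one call to \Solve{} on $H[C,O]$ for each component $C$, plus $\Oish(\MM_R(n,m))$ time.
\end{lemma}

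\begin{proof}
Sort the components topologically. We show how to solve the system on $H[U,O]$ when $U$ is a union of consecutive components. Choose a component $C\subseteq U$ such that the part $U^-$ of $U$ before $C$ and the part $U^+$ after $C$ have at most $|U|/2$ nodes each.

No arc of $H[U,O]$ leaves $U^+\times[m]$, so we first solve the system there recursively. With one product we add to $y$ the contributions of all arcs from $(U^-\cup C)\times[m]$ to $U^+\times[m]$. We then call \Solve{} on $C$. With a second product we add the contributions of the arcs from $U^-\times[m]$ to $C\times[m]$, and we recurse on $U^-$.

The recursion has depth at most $1+\log_2n$, and the sets $U$ at one depth are disjoint. The time bound follows from~\eqref{eq:super} for $\MM_R$.
\end{proof}

\subsection{The Complete Algorithm}

Algorithm~\ref{alg:main} combines the pieces and finds a suitable $d$ by doubling. We state it for a semiring $R$; to solve SMLG, take the Boolean semiring.

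\begin{algorithm}[ht]
\textbf{Input:} Graph $G=(V,E,\lambda)$ with edge weights in $R$, pattern $P[1\dd m]$
\begin{enumerate}
\item Apply Lemma~\ref{lem:dp}, find the components of $G$, and set $d=1$.
\item Apply Lemma~\ref{lem:boot} to every component. Let $Z$ be the union of the resulting sets, and let $\widehat H=H[V,O^*\setminus Z]$.
\item Using Lemma~\ref{lem:scc}, solve~\eqref{eq:system} on $\widehat H$ over the Boolean semiring, with all edge weights $1$ and with $y$ the indicator of $Z$. If the solution $x$ has $\val(x)=1$, double $d$ and return to step~(2).
\item Using Lemma~\ref{lem:scc}, solve~\eqref{eq:system} on $\widehat H$ over $R$, with $y$ the indicator of the final states. Output $\val(x)$ plus the weight of the occurrences inside single labels.
\end{enumerate}
\caption{Computing the total weight of all occurrences.}\label{alg:main}
\end{algorithm}

\begin{lemma}\label{lem:correct}
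Algorithm~\ref{alg:main} outputs the total weight, and it stops with $d=\cO(B)$.
\end{lemma}

\begin{proof}
Step~(3) tests whether a state of $Z$ can be reached from an initial state in $\widehat H$. Suppose that none can. Then none can be reached in $H[V,O^*]$ either, because the part of a path up to its first state in $Z$ lies in $\widehat H$. The two graphs therefore have the same paths from initial states, and the output is correct by Lemma~\ref{lem:dp}.

Suppose instead that $(u,i)\in Z$ is reached, and let $C$ be the component of $u$. The pair $(u,i)$ is then reachable. Consider a path $(u,i)=(v_0,i_0)\to\dots\to(v_h,i_h)$ in $H[C,O^*]$ with $h\ge1$. The walk $v_0,\dots,v_{h-1}$ spells $P[i\dd i_h-1]$. By Definition~\ref{def:K}, there are at most $K$ such paths for each choice of $v_{h-1}$, $v_h$, and $i_h$. Lemma~\ref{lem:boot} now gives $2^d/3<1+n^2mK$. Hence $d$ is doubled only while $d=\cO(B)$.
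\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Implement the three operations by Lemma~\ref{lem:few}. For one value of $d$, step~(2) takes $\sum_C\Oish(d^2\MM(|C|,m))=\Oish(d^2\MM(n,m))$ time by~\eqref{eq:super}, and step~(3) takes $\Oish(d\,\MM(n,m))$ time. Summing over the powers of two up to $\cO(B)$ gives $\Oish(B^2\MM(n,m))$. Step~(1) takes $\cO(n^2+nm+N)$ time. Step~(4) takes $\Oish(B\,\MM_R(n,m))$ time, which is $\Oish(B\,\MM(n,m))$ in the Boolean case.
\end{proof}

\subparagraph{Reporting and Counting.}
The Boolean solution of step~(4) marks the states from which a final state can be reached. Following marked states yields an occurrence in $\cO(n^2+nm)$ time. Exact counting is equally direct. Given $\beta$ such that every nonempty prefix of $P$ has fewer than $2^\beta$ occurrences, take $R=\mathbb Z/2^\beta\mathbb Z$. By Lemma~\ref{lem:examples}(2), we obtain the number of occurrences of $P$ in $\Oish(\beta^2\MM(n,m))+\cO(N)$ time, with no assumption on the graph.

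\section{Batching Levels Handles Subexponential Ambiguity}\label{sec:subexp}

Lemma~\ref{lem:few} spends a column of a product on every pair of a level and a position, and it stores counts with about $d$ bits. Both are wasteful when $d$ is large. We now replace that lemma and leave the rest of the algorithm as it is. Throughout this section, $\MM$ is the first function in~\eqref{eq:choices}.

\begin{lemma}\label{lem:group}
Given $r$ items with integer keys and a number $\tau\ge1$, we can partition the items in $\Oish(r)$ time into $\cO(1+r/\tau)$ nonempty sets with pairwise disjoint key ranges. Each set is either \emph{small}, meaning that it has at most $2\tau$ items, or \emph{pure}, meaning that all its keys are equal.
\end{lemma}

\begin{proof}
Sort the items. Each key shared by more than $\tau$ items gives a pure set. At most $r/\tau$ keys do so, and they cut the other keys into at most $1+r/\tau$ runs. In each run, add keys to the current set until it has more than $\tau$ items, and then start a new set. These sets are small, and all but the last set of a run have more than $\tau$ items.
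\end{proof}

\begin{lemma}\label{lem:many}
Consider a state graph $H[C,O]$ with $|C|=k$ and $d\le 2m$ levels. Put
\[
r=\min(k,\lceil m/d\rceil)\qquad\text{and}\qquad g=r^{(3-\omega)/3}.
\]
Then \Flat{} and \Pot{} take $\Oish(mk^2/g)$ time. So does \Solve{} over the Boolean semiring, or modulo $q\le(nm)^{\cO(1)}$.
\end{lemma}

\begin{proof}
Note that $g^3\le k$. At each position, apply Lemma~\ref{lem:group} to the $k$ states, with their levels as keys and $\tau=k/g$. This gives $\cO(g)$ \emph{groups} per position.

\emph{Cost of the products.} Each operation will multiply the adjacency or weight matrix of $G[C]$ by a total of $\cO(g^2m)$ columns. Their entries have $\cO(\log(2nm))$ bits, and they arrive in at most $d$ batches. Cut each batch into blocks of at most $r$ columns. Since $d=\cO(m/r)$, there are $\cO(g^2m/r)$ blocks. One block costs $\Oish(k^2r^{\omega-2})$ time, so all products together cost
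\[
\Oish\bigl(g^2mk^2/r^{3-\omega}\bigr)=\Oish(mk^2/g).
\]
It remains to describe the operations and to spend only $\Oish(g^2+k/g)=\Oish(k/g)$ further time on each of the $km$ states.

\emph{The operation} \Flat. For each pure group, submit the column holding the node numbers of its states and $0$ elsewhere. Let $s$ be open. All states at its target position that have the level of $s$ lie in one group. If this group is small, scan it. If it is pure, read the flat successor off its product column, as in Lemma~\ref{lem:few}.

\emph{The operation} \Solve. In round $\ell=0,\dots,d-1$, we compute $x$ on level $\ell$ by decreasing position. After the round, every group whose highest level is $\ell$ becomes \emph{finished}. These groups form one batch, with one column per group holding its $x$-values and $0$ elsewhere.

Let $s$ be an open state of level $\ell$, and consider the groups at its target position. The contribution of each finished group to $x(s)$ is one entry of a product. Groups lying entirely above level $\ell$ contain no successor of $s$. At most one group remains, and its range of levels contains $\ell$. If it is small, we scan it. If it is pure, it contains no successor of $s$ other than the flat one. In both cases, the successors have a lower level than $s$, or the same level and a larger position, so their values are known. The time for $s$ is $\cO(g+k/g)$.

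\emph{The operation} \Pot. We follow the schedule of \Solve{} and store $F(s)$ as a floating-point number with a mantissa of $\Theta(\log(2nm))$ bits. By~\eqref{eq:potbound}, exponents have $\cO(\log(2nm))$ bits as well. The only new issue is that the values in a group may have very different magnitudes, so they do not fit in one column of short integers.

Let $W$ be the least power of two with $W\ge 32km$, and call $\lfloor\log_WF(s)\rfloor$ the \emph{magnitude} of $s$. When a group is finished, split it into \emph{parts} by Lemma~\ref{lem:group}, with magnitudes as keys and $\tau=k/g^2$. Each position receives $\cO(g^2)$ parts in total. For every part, submit its indicator column. For every pure part, also submit the column of its $F$-values. After a common scaling by a power of two, these values are integers of $\cO(\log(2nm))$ bits.

To estimate the sum of $F$ over the successors of $s$ in a finished group, use the indicator columns to find the highest part that contains a successor. If there is none, the sum is $0$. Otherwise, add up the successors in this part and in the next lower part, if there is one. For a pure part the sum is an entry of a product, and a small part is scanned. Every omitted successor is at least two magnitudes below an included one, and is thus smaller by a factor above $W$. So we omit at most a fraction $k/W\le 1/(32m)$ of the sum. Over all $\cO(g)$ finished groups, this takes $\cO(g^2+g\cdot k/g^2)$ time. The one remaining group is treated as in \Solve.

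All terms are nonnegative. With a large enough constant in the mantissa length, we therefore obtain an estimate $\widetilde S$ of $S=1+\sum_{s\to s'}F(s')$ with $|\widetilde S-S|\le S/(8m)$. Let $F(s)$ be $(1+\frac1{2m})\widetilde S$, rounded with relative error at most $1/(32m)$. Before rounding, this number lies between $(1+\frac{5}{16m})S$ and $(1+\frac{11}{16m})S$. After rounding, it lies between $S$ and $(1+\frac1m)S$, as required by~\eqref{eq:pot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subexp}]
Run Algorithm~\ref{alg:main} with the operations of Lemma~\ref{lem:many}. If $d$ ever exceeds $m$, switch to the standard algorithm. In that case $m=\cO(B)$ by Lemma~\ref{lem:correct}, so $\rho=\cO(1)$ and the time $\cO(mn^2)$ is within the bound.

For $d\le m$, each operation on a component with $k$ nodes takes $\Oish(T(k))$ time, where
\[
T(k)=mk^2/\min(k,\lceil m/d\rceil)^{(3-\omega)/3}.
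\]
As $T(k)/k$ is nondecreasing, the sum over all components is $\Oish(T(n))$. The additional products of Lemmas~\ref{lem:dp} and~\ref{lem:scc} take $\Oish(\MM(n,m))$ time, and $\MM(n,m)\le T(n)$. Since $d=\cO(B)$, we have $T(n)=\cO(mn^2/\rho^{(3-\omega)/3})$. Only logarithmically many values of $d$ are tried.
\end{proof}

\section{Consequences for Automata}\label{sec:nfa}

\begin{proof}[Proof of Corollary~\ref{cor:nfa}]
Delete all automaton states that lie on no accepting run of any word. We use the usual translation into a labeled graph. Create a node $(p,a)$ with label $a$ for every automaton state $p$ and letter $a$. Add an edge from $(p,a)$ to $(q,a')$ whenever there is an $a'$-transition from $p$ to $q$. Add two nodes with new labels $\#$ and $\$$. The first has an edge to $(q,a)$ if some initial state has an $a$-transition to $q$, and the weight of this edge is the number of such initial states. The second has an edge from every $(q,a)$ with $q$ accepting. All other edge weights are $1$.

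The graph has $\cO(n)$ nodes. For the input word $z$, the total weight of the occurrences of $\#z\$$ is the number of accepting runs on $z$.

(1) Suppose that two distinct walks from $(p,a)$ to $(q,a')$ in one component spell the same string. They give two distinct runs from $p$ to $q$ on one word $z_1$, and some word $z_2$ leads from $q$ back to $p$. Since $p$ lies on an accepting run, there are words $z_0,z_3$ such that $z_0(z_1z_2)^tz_3$ has at least $2^t$ accepting runs for every $t$. This is excluded by assumption. Thus $K=1$, and Theorem~\ref{thm:main} applies.

(2) Apart from the prefix $\#$, which occurs once, distinct occurrences of a prefix of $\#z\$$ come from distinct runs on a prefix of $z$. Lemma~\ref{lem:examples}(2) gives $B=\cO(n^{1-\eps})$. We apply Theorem~\ref{thm:subexp}, noting that $(3-\omega)/3>0.2$.
\end{proof}

The translation works for words of any length $m$. For a weighted automaton, place the transition weights on the corresponding edges, absorb the initial weights into the edges leaving $\#$, and put the final weights on the edges entering $\$$. Theorem~\ref{thm:main} then evaluates every polynomially ambiguous weighted automaton, over any semiring $R$ and a fixed alphabet, in $\Oish(\MM(n',m)+\MM_R(n',m))$ time, where $n'=\cO(n)$.

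\section{A Matching Lower Bound}\label{sec:lb}

\subsection{The Hardness Assumption}

The Triangle Detection hypothesis, in the form used in~\cite{ABGPY26}, states that for no $\eps>0$ can a triangle in a $k$-node graph be detected in $\cO(k^{\omega-\eps})$ time. If $\omega=2$, the exponent in Corollary~\ref{cor:times}(1) is optimal simply because the edges must be read. We may therefore assume $\omega>2$.

\subsection{Four Blocks with Unique Labels}

As in~\cite{ABGPY26}, the position in a long run of zeros remembers one vertex of the triangle. Distinct labels in the middle blocks shift this position by varying amounts. We compensate for the shifts when choosing the outer edges.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $\Gamma$ be a simple undirected graph on $[k]$. Create the blocks
\begin{align*}
V_1&=\{\alpha_i:i\in[2k]\}, & \lambda(\alpha_i)&=1\,0^i,&
V_2&=\{\beta_p:p\in[k]\}, & \lambda(\beta_p)&=0^p,\\
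V_3&=\{\gamma_q:q\in[k]\}, & \lambda(\gamma_q)&=0^q,&
V_4&=\{\delta_j:j\in[2k]\}, & \lambda(\delta_j)&=0^j\,1 .
\end{align*}
For every ordered pair $(r,p)$ of adjacent vertices of $\Gamma$, add the edges
\[
\alpha_{k+r-p}\to\beta_p,\qquad \beta_r\to\gamma_p,\qquad \gamma_p\to\delta_{2k+1-r-p}.
\]
All indices are in range. If $b>4$, append $b-4$ blocks, each consisting of one node with label $1$ that receives an edge from every node of the preceding block. Set $P=1\,0^{3k+1}\,1^{b-3}$. The labels within each block are distinct, and the size bounds are immediate. The graph is acyclic, so $K=1$.

In a string spelled by a walk, a $1$ is followed by a $0$ only at the start of a label of $V_1$. Every occurrence must therefore start there, and it must visit all $b$ blocks to collect $b-2$ ones. A walk through the first four blocks has the form
\[
\alpha_{k+r-p},\ \beta_p,\ \gamma_q,\ \delta_{2k+1-r'-q},
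\]
where $\{r,p\}$, $\{p,q\}$, and $\{q,r'\}$ are edges of $\Gamma$. Its run of zeros has length
\[
(k+r-p)+p+q+(2k+1-r'-q)=3k+1+r-r' .
\]
The walk thus yields an occurrence exactly when $r=r'$, that is, when $r,p,q$ form a triangle.
\end{proof}

\begin{corollary}
Under the Triangle Detection hypothesis, for no $\eps>0$ can SMLG be solved in $\cO(\max(n,m)^{\omega-\eps}+N)$ time. This holds already for graphs with $b$ blocks and unique labels, for every fixed $b\ge4$.
\end{corollary}

For dense graphs and $m=n$, the exponent of SMLG is thus conditionally equal to $\omega$ all the way from four blocks with unique labels to arbitrary graphs of ambiguity $2^{n^{o(1)}}$. Our method does not determine what happens beyond that range.

\begin{openquestion}
For $m=n$, can SMLG be solved in $n^{\omega+o(1)}+\cO(N)$ time with no bound on the ambiguity? Can the parity of the number of occurrences always be found in truly subcubic time?
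\end{openquestion}

\end{document}
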